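\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\Ua}{\mathrm U}
\newcommand{\Sa}{\mathrm S}
\newcommand{\ep}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\JSpec}{\operatorname{JSpec}}

\title{Primitive ideals of nil-Dynkin algebras\\ and infinite rook placements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\n$ be a nil-Dynkin Lie algebra, that is, the locally nilpotent radical of a splitting Borel subalgebra of $\mathfrak{sl}_\infty(\C)$, $\mathfrak{so}_\infty(\C)$ or $\mathfrak{sp}_\infty(\C)$. To each primitive ideal of $\Ua(\n)$ we attach a labelled rook placement, whose rooks may stand at cuts of the linear order defining $\n$. Every placement occurs, and a placement without short crossings comes from exactly one ideal. If the order is dense, as it is for a generic splitting Borel subalgebra, this classifies all primitive ideals of $\Ua(\n)$ in each of the types $A$, $B$, $C$, $D$. No such classification is available for the finite-dimensional algebras which exhaust $\n$. In type $A$ we show that the classified ideals are generated by explicit shifted minors, and we determine all inclusions between them.
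\end{abstract}

\tableofcontents

\section{Introduction}

All Lie algebras in this paper are complex. A \emph{nil-Dynkin algebra} $\n$ is the sum of the positive root spaces of a splitting Borel subalgebra of $\mathfrak{sl}_\infty(\C)$, $\mathfrak{so}_\infty(\C)$ or $\mathfrak{sp}_\infty(\C)$. It is determined by its type ($A$, $B$, $C$ or $D$) and by a countable linearly ordered set $\Theta$. In type $A$ it is spanned by the matrix units $e_{ij}$ with $i<j$ in $\Theta$. Our subject is the set $\JSpec\Ua(\n)$ of primitive ideals of its enveloping algebra.

M.~Ignatyev and A.~Petukhov \cite{IP} extended the orbit method to countable-dimensional locally nilpotent Lie algebras. A form $\lambda\in\n^*$ defines a primitive Poisson ideal $I(\lambda)\subset\Sa(\n)$ and a primitive ideal $J(\lambda)\subset\Ua(\n)$, and $I(\lambda)\mapsto J(\lambda)$ is a homeomorphism of the primitive spectra. This leaves open the question of when two forms define the same ideal. For the finite-dimensional nilradicals which exhaust $\n$, that question is the classification of coadjoint orbits, which is known only in small rank and for special families; see \cite{IP2,IV} for recent results. For $\n$ itself, centrally generated primitive ideals were described in \cite{IPe,Ig}, and \cite{IP} contains a criterion for $I(\lambda)$ to be nonzero. To our knowledge, the primitive ideals have not been classified for any nil-Dynkin algebra.

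One might expect the problem to become harder in the limit. For most orders it becomes solvable. Call $\n$ \emph{dense} if $\Theta$ is densely ordered and, in types $B$, $C$, $D$, has no greatest element. Such orders form a dense $G_\delta$-set in the space of linear orders on a countable set, so a generic nil-Dynkin algebra is dense (by Cantor's theorem, dense algebras fall into finitely many isomorphism classes). The basic example is the algebra of type $A$ with $\Theta=\mathbb Q$, the Lie analogue of McLain's group \cite{Mc}.

Here are our invariants in type $A$. Regard $\lambda$ as a triangular matrix and consider its corners $(\lambda(e_{ab}))_{a\le i,\,b\ge j}$ for $i<j$. Where the ranks of the corners are finite, they count the rooks of a unique configuration. Each coordinate of a rook is either an element or a cut of $\Theta$, and a rook with both coordinates in $\Theta$ carries a label from $\C^\times$. We denote these data by $D(\lambda)$. If rooks are drawn as arcs over $\Theta$, a \emph{short crossing} is a pair of crossing arcs with finite overlap. The precise definitions, for all types, are in Subsection~\ref{ss:def}. Our first main result is Theorem~\ref{t:class}.

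\begin{main}
Let $\n$ be a nil-Dynkin algebra of any type. Then $J(\lambda)\mapsto D(\lambda)$ is a well-defined surjection from $\JSpec\Ua(\n)$ onto the set of labelled rook placements, and its fibre over a placement without short crossings is a single point. If $\n$ is dense, this map is a bijection.
\end{main}

In type $A$ the entries of a corner of the matrix $(e_{ab})$ commute with each other, so its minors make sense in $\Ua(\n)$. Our second main result, Theorem~\ref{t:gen}, writes the ideals down.

\begin{main}
Let $\n$ be of type $A$, and let $D(\lambda)$ have no short crossings, which is automatic for dense $\n$. Then both $I(\lambda)$ and $J(\lambda)$ are generated by the following elements:

\textup{i)} the minors of size $r+1$ of each corner on which $\lambda$ has finite rank $r$;

\textup{ii)} the minors of size $r$ of each such corner whose vertex $e_{ij}$ is a rook with a label $c$, taken after replacing $e_{ij}$ by $e_{ij}-c$.
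\end{main}

From this we obtain our third main result, a combinatorial criterion for $J(\lambda)\subset J(\mu)$ (Theorem~\ref{t:incl}). For dense $\n$ of type $A$ it describes the whole ordered set of primitive ideals, including the maximal ones (Corollary~\ref{c:max}). In type $A$, the theorems of \cite{IP} on central generation and on nontriviality come from the case of corners of maximal rank, see Example~\ref{e:casc}. We also show that the fibres of $\lambda\mapsto J(\lambda)$ need not be orbits of any group of automorphisms of $\n$, so the adjoint group hoped for in \cite[Subsection 3.6]{IP} does not exist in general (Example~\ref{e:group}).

Generators and inclusions are obtained here only in type $A$, and the fibres over placements with short crossings are not described. Some restriction of the latter kind is to be expected. If $\Theta$ has $k$ consecutive elements, then in type $A$ the algebra of strictly upper-triangular $k\times k$ matrices is a quotient of $\n$, and the finite-dimensional problem reappears. Proposition~\ref{p:sharp} lists the orders for which our map is bijective in type $A$.

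The proof compares the coadjoint action with the action of a larger triangular group, which in type $A$ performs row and column operations independently. In finite dimension the orbits of this group are C.~Andr\'e's basic varieties \cite{An}, which underlie supercharacter theory \cite{DI}; see \cite{AN,As} for the other types. Their parametrization by labelled rook placements and the role of crossings come from that theory. Rank conditions also govern the Poisson ideals of $\Sa(\mathfrak{sl}_\infty(\C))$ \cite{PP}. The new phenomenon is Lemma~\ref{l:key}: if infinitely many indices lie between $a$ and $b$, then the row part and the column part of $\operatorname{ad}e_{ab}$ separately preserve every radical Poisson ideal. For the generators we use the configuration model of Bott--Samelson varieties, as in P.~Magyar's paper \cite{Ma}.

Section~\ref{s:prel} recalls the orbit method and sets up a notation common to the four types. Section~\ref{s:rook} develops the linear algebra of infinite rook placements. The classification is proved in Section~\ref{s:class}. Section~\ref{s:A} treats generators, inclusions and examples in type $A$.

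\section{Preliminaries}\label{s:prel}

\subsection{The orbit method}

Let $\m$ be a locally nilpotent Lie algebra of at most countable dimension. For $\lambda\in\m^*$, let $I(\lambda)$ be the largest Poisson ideal of $\Sa(\m)$ vanishing at $\lambda$; it is prime. An ideal of $\Ua(\m)$ is \emph{radical} if it is an intersection of primitive ideals. We use the following facts.

\begin{itemize}
\item[(O1)] There is an isomorphism of ordered sets $I\mapsto J(I)$ from the radical Poisson ideals of $\Sa(\m)$ to the radical ideals of $\Ua(\m)$. It takes prime ideals to completely prime ones. The primitive ideals of $\Ua(\m)$ are exactly the ideals $J(\lambda)=J(I(\lambda))$ \cite[Subsections 3.2 and 3.4]{IP}.
\item[(O2)] For a finite-dimensional subalgebra $\m'$ one has $J(I)\cap\Ua(\m')=J(I\cap\Sa(\m'))$ \cite[Subsections 2.6 and 3.2]{IP}. For abelian $\m'$ the map $J$ is the identity. Hence a polynomial in pairwise commuting elements of $\m$ lies in $I$ if and only if it lies in $J(I)$.
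\item[(O3)] If $\dim\m<\infty$, every semiprime ideal of $\Ua(\m)$ is radical \cite[3.1.15]{Di}.
\item[(O4)] If $P\subset\Sa(\m)$ is prime and $f_1,f_2,\ldots\notin P$, then $P$ has a zero in $\m^*$ at which no $f_k$ vanishes. This is the Nullstellensatz \cite[Subsection 2.1]{IP} for the countable-dimensional algebra $(\Sa(\m)/P)[f_1^{-1},f_2^{-1},\ldots]$.
\end{itemize}

The next lemma transfers generators from $\Sa(\m)$ to $\Ua(\m)$.

\begin{lemma}\label{l:quant}
Let $\m$ be finite-dimensional, and let $z$ be a central variable of degree $1$. Let $P\subset\Sa(\m)[z]$ be a prime Poisson ideal such that $z\notin P$ and $P+(z)$ is radical. Suppose that $P$ has homogeneous generators $f_s$, each of which is a polynomial in $z$ and in pairwise commuting elements of $\m$. Let $I\subset\Sa(\m)$ and $J\subset\Ua(\m)$ be the ideals generated by the elements $f_s|_{z=1}$. Then $I$ is prime and $J=J(I)$.
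\end{lemma}

\begin{proof}
We first recall why
\begin{equation}\label{e:gk}
\GK\Ua(\mathfrak l)/J(Q)\ge\dim\Sa(\mathfrak l)/Q
\end{equation}
for a finite-dimensional nilpotent $\mathfrak l$ and a prime Poisson ideal $Q$. Argue by induction on $\dim\mathfrak l$. Take an ideal $\mathfrak l'$ of codimension one, and put $Q'=Q\cap\Sa(\mathfrak l')$ and $J'=J(Q')=J(Q)\cap\Ua(\mathfrak l')$. If $Q\ne Q'\Sa(\mathfrak l)$, the right-hand side of \eqref{e:gk} is the same for $Q$ and $Q'$, and we are done. Let $Q=Q'\Sa(\mathfrak l)$. The algebra $\Ua(\mathfrak l)/J'\Ua(\mathfrak l)$ is an Ore extension of $\Ua(\mathfrak l')/J'$ by a derivation. It is a domain, and its Gelfand--Kirillov dimension is larger by at least one \cite[Chapter 3]{KL}. By (O2), the Poisson ideal corresponding to $J'\Ua(\mathfrak l)$ contains $Q'$, hence $Q$. Thus $J(Q)\subset J'\Ua(\mathfrak l)$, and \eqref{e:gk} follows.

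Now take $\mathfrak l=\m\oplus\C z$, and let $\widetilde J\subset\Ua(\mathfrak l)$ be generated by the $f_s$. By (O2), $\widetilde J\subset J(P)$, so $P\subset\gr\widetilde J\subset\gr J(P)$ for the standard filtration. Since $P$ is prime, \eqref{e:gk} forces equality throughout. So $A=\Ua(\mathfrak l)/\widetilde J$ has the domain $\Sa(\mathfrak l)/P$ as its associated graded algebra. It follows that the associated graded algebra of $\Ua(\m)/J=A/(z-1)$ is $\Sa(\mathfrak l)/(P+(z))$, which is reduced. Therefore $J$ is radical by (O3).

The Poisson ideal $I$ is prime, being the dehomogenization of $P$. By (O2), $J(I)$ contains the generators of $J$, and the Poisson ideal corresponding to $J$ contains the generators of $I$. Hence $J=J(I)$.
\end{proof}

\subsection{Nil-Dynkin algebras}

Let $\Theta$ be a countably infinite linearly ordered set, and let $\Theta^*=\{i^*\mid i\in\Theta\}$ carry the opposite order. Put $\Omega=\Theta\sqcup\{0\}\sqcup\Theta^*$ in type $B$, and $\Omega=\Theta\sqcup\Theta^*$ in the other types. In type $A$ the elements of $\Theta$ are incomparable with those of $\Theta^*$. In the other types $\Omega$ is a single chain, with its parts in the order written. The map $i\mapsto i^*$, with $0^*=0$, is an order-reversing involution of $\Omega$.

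Set $\ep=1$ in type $C$ and $\ep=-1$ otherwise. Let $V$ have a basis $v_i$, $i\in\Omega$; the symbols $V_{\le i}$ and $V_{<i}$ denote the spans of the corresponding basis vectors. Define a bilinear form on $V$ by
\[
(u,u')=-\ep(u',u),\qquad (v_i,v_{i^*})=1\ \text{ for } i\notin\Theta^*,\qquad (v_i,v_j)=0\ \text{ for } j\ne i^*.
\]
We let $u\otimes u'$ act on $V$ by $w\mapsto(u',w)u$.

A \emph{box} is a pair $(i,j)\in\Omega^2$ with $i<j^*$. The boxes form a symmetric order ideal of $\Omega^2$ for the componentwise order. The nil-Dynkin algebra $\n$ is the span of the operators
\[
x_{ij}=v_i\otimes v_j+\ep\,v_j\otimes v_i=\ep x_{ji},\qquad (i,j)\text{ a box}.
\]
For $i,j\in\Theta$, the elements $x_{ij^*}$, $x_{ij}$, $x_{i0}$ have weights $\epsilon_i-\epsilon_j$, $\epsilon_i+\epsilon_j$, $\epsilon_i$. So these are the algebras of \cite[Subsection 4.1]{IP}, where our $i<j$ is written $\epsilon_i\succ\epsilon_j$. The algebra $\n$ is dense exactly when every interval $[a,b]$ with $a<b$ in $\Omega$ is infinite.

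The letters $M,M'$ always denote finite $*$-stable subsets of $\Omega$. The $x_{ij}$ with $i,j\in M$ span a subalgebra $\n_M$.

\subsection{The triangular group}

For $a<b$ in $\Omega$, let $E_{ab}$ be the operator which sends $v_b$ to $v_a$ and kills the other basis vectors. It acts on $\n\subset V\otimes V$ and defines a locally nilpotent derivation $\partial_{ab}$ of $\Sa(\n)$:
\begin{equation}\label{e:der}
\partial_{ab}\,x_{ij}=\delta_{ib}\,x_{aj}+\delta_{jb}\,x_{ia}.
\end{equation}
The adjoint action of $\n$ agrees with its action on tensors. Therefore
\begin{equation}\label{e:ad}
\{x_{ab^*},\cdot\}=\pm\partial_{ab}\pm\partial_{b^*a^*}\quad(b\ne a^*),\qquad
\{x_{aa},\cdot\}=\pm2\partial_{aa^*}\quad\text{in type }C.
\end{equation}

We view $\lambda\in\n^*$ as the array $\lambda_{ij}=\lambda(x_{ij})=\ep\lambda_{ji}$. For each box $(i,j)$ it gives a bilinear form $\lambda(u,u')$ on $V_{\le i}\times V_{\le j}$. Let $G$ be the group generated by the operators $1+tE_{ab}$, $t\in\C$. It consists of all $g$ such that $gv_i\in v_i+V_{<i}$ for all $i$ and $gv_i=v_i$ for almost all $i$. It acts on $\n^*$ by $\lambda^g_{ij}=\lambda(gv_i,gv_j)$. A subspace of $\Sa(\n)$ stable under all $\partial_{ab}$ is $G$-stable.

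The \emph{corner} of a box $(i,j)$ is the set of boxes $(a,b)\le(i,j)$. Let $X[i,j;c]$ be the matrix $(x_{ab})_{a\le i,\,b\le j}$ with $c$ subtracted from the entry $x_{ij}$, and let $\lambda[i,j;c]$ be its value at $\lambda$. The rank of a possibly infinite matrix is the supremum of the sizes of its nonzero minors. Put $r_\lambda(i,j)=\rk\lambda[i,j;0]$. We write $i^-$ or $j^-$ in place of $i$ or $j$ if the last row or the last column is deleted. For instance, $r_\lambda(i^-,j)=\sup_{a<i}r_\lambda(a,j)$.

\begin{lemma}\label{l:inv}
The span of the $k\times k$ minors of $X[i,j;c]$ is stable under all $\partial_{ab}$. Consequently, $\rk\lambda[i,j;c]$ is constant on $G$-orbits and equals the rank of $X[i,j;c]$ over the field of fractions of $\Sa(\n)/I(\lambda)$.
\end{lemma}

\begin{proof}
When $\partial_{ab}$ is applied to an entry of the corner, the position $(i,j)$ never occurs on the right-hand side of \eqref{e:der}. So the entries of $X[i,j;c]$ also satisfy \eqref{e:der}, and $\partial_{ab}$ takes a minor to a signed sum of at most two minors. By \eqref{e:ad}, these minors generate a Poisson ideal. It lies in $I(\lambda)$ if and only if it vanishes at $\lambda$.
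\end{proof}

An array is \emph{monomial} if each row has at most one nonzero entry. The following form of Gaussian elimination is well known, cf.\ \cite{An,As}.

\begin{lemma}\label{l:gauss}
Let $Y$ be a symmetric order ideal in the set of boxes of $M\times M$. For every $\lambda$ there is $g\in G$, involving only indices from $M$, such that $\lambda^g$ is monomial on $Y$.
\end{lemma}

\begin{proof}
We consider only entries in $Y$, and omit the terms below whose boxes are not in $Y$. Let $i$ be the least index of a nonzero row (in type $A$, the least such index in $\Theta$), and let $j$ be the least index with $\lambda_{ij}\ne0$. If $i=j$, replace each $v_k$, $k\ne i$, by $v_k-(\lambda_{ik}/\lambda_{ii})v_i$. If $i\ne j$, first make $\lambda_{jj}$ zero, if necessary, by adding a multiple of $v_i$ to $v_j$. Then replace each $v_k$, $k\ne i,j$, by
\[
v_k-(\lambda_{ik}/\lambda_{ij})v_j-(\lambda_{kj}/\lambda_{ij})v_i.
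\]
By the choice of $i$ and $j$ these substitutions belong to $G$. They clear the rows $i$ and $j$ except for the entries $(i,j)$ and $(j,i)$. Delete $i,j$ and continue.
\end{proof}

\section{Infinite rook placements}\label{s:rook}

Elimination need not terminate on an infinite ordered set: as $M$ grows, a nonzero entry of the monomial form may move towards a cut. In this section we record the limiting positions of these entries. We then show that they determine the $G$-orbit of a form on every finite set of indices.

\subsection{Definitions}\label{ss:def}

A \emph{ray} is a nonempty upward closed subset of a maximal chain of $\Omega$. We identify $i\in\Omega$ with the ray $\{k\mid k\ge i\}$. The other rays have no least element and play the role of cuts. We write $U<i$ if the ray $U$ contains an element less than $i$.

A \emph{rook} is a pair of rays $(U,U')$. It \emph{lies in} the corner of $(i,j)$ if $i\in U$ and $j\in U'$. It is \emph{proper} if both its rays are elements of $\Omega$. Rooks are always counted with multiplicities.

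Given an order ideal $F$ of boxes, we call a corner \emph{thin} if its boxes outside $F$ are covered by finitely many rows and columns.

\begin{definition}\label{d:place}
A \emph{labelled rook placement} is a triple $(F,\rho,c)$, where $F$ is a symmetric order ideal of boxes, $\rho$ is a multiset of rooks, and $c$ assigns a label $c(i,j)\in\C^\times$ to each proper rook of $\rho$. We require the following.
\begin{itemize}
\item[(R1)] Each rook of $\rho$ lies in the corner of a box from $F$. A box belongs to $F$ if and only if its corner is thin and contains finitely many rooks.
\item[(R2)] For each $i\in\Omega$ there is at most one rook of the form $(i,U)$.
\item[(R3)] The multiset $\rho$ is invariant under transposition, and $c(j,i)=\ep c(i,j)$. If $\ep=-1$, each rook $(U,U)$ has even multiplicity.
\end{itemize}
\end{definition}

\begin{definition}
A \emph{short crossing} of a placement is a pair of its rooks $(a,U)$ and $(b^*,U')$, possibly equal, such that
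\[
a,b\in\Omega,\qquad U'<a<b,\qquad U<b^*,
\]
the interval $[a,b]$ is finite, and, in type $C$, $b\ne a^*$.
\end{definition}

In type $A$, draw the rook $(i,j^*)$ as an arc from $i$ to $j$. A short crossing then consists of an arc which starts at $a$ and ends beyond $b$, and an arc which starts before $a$ and ends at $b$. If $\n$ is dense, no placement has a short crossing.

\subsection{The placement of a linear form}

\begin{proposition}\label{p:place}
For every $\lambda\in\n^*$ there is a unique placement $D(\lambda)=(F,\rho,c)$ such that

\textup{i)} $F$ is the set of boxes with $r_\lambda(i,j)<\infty$;

\textup{ii)} the corner of each $(i,j)\in F$ contains exactly $r_\lambda(i,j)$ rooks;

\textup{iii)} $\rk\lambda[i,j;c(i,j)]<r_\lambda(i,j)$ for each proper rook $(i,j)$.

\noindent Every labelled rook placement has the form $D(\lambda)$.
\end{proposition}

\begin{proof}
\textsc{Rooks.} Define $F$ by (i), and fix $(i,j)\in F$. The quotient $W$ of $V_{\le i}$ by the left kernel of $\lambda[i,j;0]$ is finite-dimensional. It has two chains of subspaces: the images $W_a$ of $V_{\le a}$ for $a\le i$, and the annihilators $W^b$ of $V_{\le b}$ for $b\le j$. Choose a basis adapted to both chains. To a basis vector $w$ assign the rook whose rays are generated by $\{a\mid w\in W_a\}$ and $\{b\mid w\notin W^b\}$. Since $r_\lambda(a,b)=\dim W_a/(W_a\cap W^b)$, these rooks satisfy (ii) for all $(a,b)\le(i,j)$.

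A finite multiset of rooks in this corner with this property is unique. Indeed, given two of them, take a rook $(U,U')$ which is maximal under inclusion among those with different multiplicities. Choose $a\in U$, $a\le i$, outside the finitely many occurring rays strictly contained in $U$, and choose $b\in U'$ likewise. The two counts differ in the corner of $(a,b)$, a contradiction.

A rook lying in two corners lies in their intersection, which is again a corner. So the finite multisets glue to a unique multiset $\rho$, and it is invariant under transposition. The number of rooks $(i,U)$ in the corner of $(i,j)\in F$ is $r_\lambda(i,j)-r_\lambda(i^-,j)\le1$, which gives (R2). If $\ep=-1$, all finite $r_\lambda(a,a)$ are even. So each diagonal corner in $F$ contains an even number of diagonal rooks, and each diagonal multiplicity is even.

\textsc{Labels.} Let $(i,j)$ be a proper rook and $r=r_\lambda(i,j)$. By (R2), deleting the last row, the last column or both leaves rank $r-1$. Hence there is exactly one $c$ with $\rk\lambda[i,j;c]<r$, and $c\ne0$. Transposition gives $c(j,i)=\ep c(i,j)$.

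\textsc{Thin corners.} We claim that, whenever (ii) and (R2) hold, a thin corner has finite rank if and only if it contains finitely many rooks. Delete finitely many rows and columns so that all remaining boxes are in $F$. This changes the rank by a finite amount. Each finite submatrix of the rest lies in the corner of a remaining box, so its rank is bounded by the number of rooks. Conversely, by (R2), all but finitely many rooks of our corner lie in corners of remaining boxes, and any finite number of these lie in one such corner. The claim follows, and with it (R1).

\textsc{Realization.} Let $(F,\rho,c)$ be any placement. Regard $\rho$ as a countable set with an involution $\kappa\mapsto\bar\kappa$ which lifts transposition and has no fixed points if $\ep=-1$. Extend the labels to nonzero numbers $c_\kappa$, $\kappa\in\rho$, with $c_{\bar\kappa}=\ep c_\kappa$.

If the first ray $U$ of $\kappa$ is an element $i$, put $T_\kappa=\{i\}$. Otherwise let $T_\kappa\subset U$ contain elements below every element of $U$. The sets of the second kind can be made pairwise disjoint, since there are countably many requirements and each can be met by infinitely many elements. Let $\varphi_\kappa$ be the indicator function of $T_\kappa$, and put
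\[
\lambda_{ab}=\sum_{\kappa\in\rho}c_\kappa\,\varphi_\kappa(a)\,\varphi_{\bar\kappa}(b),\qquad(a,b)\in F.
\]
Only the rooks in the corner of $(i,j)\in F$ contribute to $\lambda[i,j;0]$. Their functions $\varphi_\kappa$ are linearly independent on $\{a\le i\}$: the infinite supports remain infinite and disjoint, and the one-point supports are distinct. The same holds for the $\varphi_{\bar\kappa}$ on $\{b\le j\}$. This gives (ii) and (iii).

Outside $F$, choose the entries, subject to $\lambda_{ji}=\ep\lambda_{ij}$, algebraically independent over the countable field generated by the entries in $F$. We must show that $r_\lambda(i,j)=\infty$ for $(i,j)\notin F$. For a thin corner this follows from (R1) and the claim above. Any other corner contains, for every $d$, boxes $(a_1,b_1),\dots,(a_d,b_d)$ outside $F$ with $2d$ distinct indices. (If two diagonal boxes $(a,a)$, $(a',a')$ are outside $F$, then so is $(a,a')$.) The minor on these rows and columns is a nonzero polynomial in the independent entries, so it does not vanish.
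\end{proof}

\subsection{Forms with the same placement}

\begin{proposition}\label{p:trans}
If $D(\lambda)=D(\mu)$, then for every $M$ there is $g\in G$ such that $\lambda^g$ and $\mu$ agree on $\n_M$.
\end{proposition}

\begin{proof}
We need vectors $u_i\in v_i+V_{<i}$, $i\in M$, such that
\begin{equation}\label{e:goal}
\lambda(u_i,u_j)=\mu_{ij}
\end{equation}
for all boxes in $M\times M$. Put $F_M=F\cap(M\times M)$.

\textsc{Step 1: the boxes of $F_M$.} Choose $M'\supset M$ so large that, for both forms and each $(i,j)\in F_M$, the ranks at $(i,j)$, $(i^-,j)$, $(i,j^-)$, $(i^-,j^-)$ are attained on $M'\times M'$. Let $Y$ be the set of boxes of $M'\times M'$ lying in corners of boxes from $F_M$. By Lemma~\ref{l:gauss}, there are $g_1,g_2$, involving only indices from $M'$, such that $\lambda'=\lambda^{g_1}|_Y$ and $\mu'=\mu^{g_2}|_Y$ are monomial.

Divide $M'$ into \emph{cells}: the points of $M$, and the intervals into which they cut $M'\setminus M$. Then $Y$ is a union of products $C\times C'$ of cells. The number of nonzero entries of a monomial array in such a product is computed from the ranks listed above by inclusion and exclusion. So it is the same for $\lambda'$ and $\mu'$. The nonzero entries in $M\times M$ stand at the proper rooks, and by Lemma~\ref{l:inv} they equal the labels.

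Extend $\lambda'$ and $\mu'$ by zero to bilinear forms on the span of the $v_a$, $a\in M'$. Each of them is an orthogonal sum of a zero form and of nondegenerate pieces, one for each unordered pair of cells $\{C,C'\}$. If both cells are points of $M$, the pieces of $\lambda'$ and $\mu'$ coincide. Otherwise, for $C\ne C'$, they are matched by permuting and rescaling basis vectors within the interval cells. For $C=C'$ they are nondegenerate complex forms of the same dimension and symmetry, so they are congruent.

Thus there is an invertible operator $h$ which preserves the span of each cell, fixes $v_i$ for $i\in M$, and satisfies $\lambda'(hu,hu')=\mu'(u,u')$. The vectors $u_i=g_1hg_2^{-1}v_i$ lie in $v_i+V_{<i}$ and satisfy \eqref{e:goal} on $F_M$.

\textsc{Step 2: the other boxes.} Let $(i,j)\notin F$ be a box in $M\times M$ with $i\ne j$. Consider the vectors $p\in V_{<i}$ such that $\lambda(p,u_k)=0$ for all boxes $(i,k)$ with $k\in M$, and such that $\lambda(p,V_{\le i})=0$ if $(i,i)\in F$. Impose the analogous conditions on $q\in V_{<j}$. These conditions define subspaces of finite codimension. Since $r_\lambda(i^-,j^-)=\infty$, the number $\lambda(p,q)$ can be given any value.

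Replacing $u_i,u_j$ by $u_i+p,u_j+q$ adds $\lambda(p,q)$ to $\lambda(u_i,u_j)$. Apart from the transposed box, it affects only diagonal boxes outside $F$. In this way we achieve \eqref{e:goal} at all off-diagonal boxes. If $\ep=-1$, we are done. If $\ep=1$, we finally treat each box $(i,i)\notin F$ by replacing $u_i$ with $u_i+p$. This changes only $\lambda(u_i,u_i)$, by the amount $\lambda(p,p)$, which again can be given any value.
\end{proof}

\section{Classification of primitive ideals}\label{s:class}

By \eqref{e:ad}, a Poisson ideal is stable under a combination of $\partial_{ab}$ and $\partial_{b^*a^*}$. We show here that, in the absence of short crossings, $I(\lambda)$ is stable under each of them. Together with Section~\ref{s:rook}, this proves the first main result.

\subsection{Infinite intervals}

Let $f\in\Sa(\n_M)$ and $b\in M$. By \eqref{e:der}, there are $f_j\in\Sa(\n_M)$, depending only on $f$ and $b$, such that
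\begin{equation}\label{e:fj}
\partial_{mb}f=\sum_{j\in M,\ j<b^*}x_{mj}f_j\qquad\text{for all }m<b.
\end{equation}

\begin{lemma}\label{l:key}
If $a<b$ and the interval $[a,b]$ is infinite, then $\partial_{ab}$ preserves every radical Poisson ideal $I$ of $\Sa(\n)$.
\end{lemma}

\begin{proof}
Let $f\in I\cap\Sa(\n_M)$, where $a,b\in M$. Choose a set $L\subset[a,b]\setminus M$ with $|L|=|M|+1$. For $m\in L$ the index $m^*$ does not occur in $f$, so \eqref{e:ad} gives $\partial_{mb}f=\pm\{x_{mb^*},f\}\in I$. Taking the bracket with $x_{al^*}$, $l\in L$, we obtain
\[
Q_{ml}:=\partial_{l^*a^*}\partial_{mb}f\equiv\pm\,\partial_{al}\partial_{mb}f=\pm\,\delta_{ml}\,\partial_{ab}f\pmod I,
\]
where the last equality follows from \eqref{e:fj}. Thus $\det(Q_{ml})\equiv\pm(\partial_{ab}f)^{|L|}$ modulo $I$.

On the other hand, $\partial_{l^*a^*}$ kills each $x_{mj}$ in \eqref{e:fj}, because $m\notin M$ and $j<b^*<a^*$. Therefore
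\[
Q_{ml}=\sum_j x_{mj}\cdot\partial_{l^*a^*}f_j.
\]
The sum has at most $|M|$ terms, so the matrix $(Q_{ml})$ has rank at most $|M|<|L|$. Its determinant is zero, and hence $\partial_{ab}f\in I$.
\end{proof}

For dense $\n$ this already shows that every radical Poisson ideal is $G$-stable.

\subsection{Finite intervals and the classification}

\begin{proposition}\label{p:stable}
If $D(\lambda)$ has no short crossings, then $I(\lambda)$ is $G$-stable.
\end{proposition}

\begin{proof}
Let $f\in I(\lambda)\cap\Sa(\n_M)$. Call a pair $a<b$ \emph{bad} if $\partial_{ab}f\notin I(\lambda)$. By \eqref{e:ad}, $(a,b)$ is bad if and only if $(b^*,a^*)$ is bad. Hence both members of a bad pair belong to $M$. Suppose that bad pairs exist, and choose one for which $[a,b]$ is maximal under inclusion. By Lemma~\ref{l:key} this interval is finite. In type $C$ we have $b\ne a^*$ by \eqref{e:ad}.

We will find a rook $(a,U)$ of $D(\lambda)$ with $U<b^*$. The same argument for the maximal bad pair $(b^*,a^*)$ gives a rook $(b^*,U')$ with $U'<a$. These form a short crossing, which is a contradiction.

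Let $\Bbbk$ be the field of fractions of $\Sa(\n)/I(\lambda)$, and let $\xi$ be the array of the images of the $x_{ij}$ in $\Bbbk$. By Lemma~\ref{l:inv}, $\xi$ and $\lambda$ have the same corner ranks. No pair $(m,b)$ with $m<a$ is bad. So, by \eqref{e:fj}, the vector $u=\sum f_jv_j\in\Bbbk\otimes V_{<b^*}$ satisfies
\[
\xi(V_{<a},u)=0,\qquad \xi(v_a,u)\ne0.
\]
Among all vectors of $\Bbbk\otimes V_{<b^*}$ with these properties, choose $u$ with minimal support $T$, and put $j=\max T$. Restricted to the rows less than $a$, the columns of $\xi$ from $T$ are linearly dependent, while those from $T\setminus\{j\}$ are independent. Indeed, a relation $u'$ among the latter would satisfy $\xi(v_a,u')=0$ by minimality, and subtracting a multiple of $u'$ from $u$ would shrink $T$.

Thus every minor $\Delta_{R,T}$ of $(x_{st})$ with column set $T$ and row set $R\subset\{s\mid s<a\}$ lies in $I(\lambda)$. Let $k<j$ and $k\notin T\cup T^*$. The index $k^*$ is not in $T$, and it is not in $R$ since $k^*>j^*>a$. By \eqref{e:ad}, $\partial_{kj}\Delta_{R,T}\in I(\lambda)$. Up to signs, this element is the minor with column $j$ replaced by $k$, plus, if $j\in R$, another minor of the form $\Delta_{R',T}$. Hence, on the rows less than $a$, column $k$ lies in the span of the columns from $T\setminus\{j\}$.

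This holds for all but finitely many $k\le j$, so $r_\lambda(a,j)<\infty$. The vector $u$ shows that $r_\lambda(a,j)>r_\lambda(a^-,j)$. Therefore there is a rook $(a,U)$ with $j\in U$, and $j<b^*$, as required.
\end{proof}

\begin{theorem}\label{t:class}
Let $\n$ be a nil-Dynkin algebra of type $A$, $B$, $C$ or $D$.

\textup{i)} The map $J(\lambda)\mapsto D(\lambda)$ is a well-defined surjection from $\JSpec\Ua(\n)$ onto the set of labelled rook placements.

\textup{ii)} If $D(\lambda)=D(\mu)$ has no short crossings, then $I(\lambda)=I(\mu)$ and $J(\lambda)=J(\mu)$.

\textup{iii)} If $\n$ is dense, the map in \textup{(i)} is a bijection.
\end{theorem}

\begin{proof}
The placement $D(\lambda)$ is determined by the numbers $\rk\lambda[i,j;c]$, and by Lemma~\ref{l:inv} these are determined by $I(\lambda)$. So (i) follows from (O1) and Proposition~\ref{p:place}.

In the situation of (ii), each $f\in I(\lambda)$ vanishes on the $G$-orbit of $\lambda$ by Proposition~\ref{p:stable}. By Proposition~\ref{p:trans} it vanishes at $\mu$. Thus $I(\lambda)\subset I(\mu)$, and equality holds by symmetry. Part (iii) follows from (i) and (ii).
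\end{proof}

\section{Generators and inclusions in type $A$}\label{s:A}

In this section $\n$ is of type $A$. By symmetry it is enough to consider boxes in $\Theta\times\Theta^*$ and the rooks in their corners, and we write $e_{ij}=x_{ij^*}$. The entries of a corner commute in $\n$, so the minors of $X[i,j;c]$ are well-defined elements of $\Ua(\n)$. We first prove that certain ideals of shifted minors are prime, and then deduce the second and third main results.

\subsection{Ideals of shifted minors}

We need one known fact. It is the reducedness of intersections of Schubert varieties \cite{Ra}, translated to matrices as in \cite{Fu}; see also \cite{Kn}.

\begin{theorem}\label{t:red}
Choose some upper left corners of a finite generic matrix, and a positive integer for each of them. The ideal generated by all minors of the chosen sizes in the chosen corners is radical.
\end{theorem}

Let $Y\subset\{1,\dots,m\}\times\{1,\dots,n\}$ be an order ideal, and let $\sigma\subset Y$ have at most one element in each row and column. Let $r(a,b)$ be the number of elements of $\sigma$ in the corner of $(a,b)$. Fix a subset $\tau\subset\sigma$ and numbers $c_{ij}\in\C^\times$ for $(i,j)\in\tau$. In the polynomial ring in $z$ and $x_{ab}$, $(a,b)\in Y$, let $P$ be the ideal generated by
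\begin{equation}\label{e:gens}
\begin{aligned}
&\text{the minors of size }r(a,b)+1\text{ of }X[a,b;0], &&(a,b)\in Y,\\
&\text{the minors of size }r(i,j)\text{ of }X[i,j;c_{ij}z], &&(i,j)\in\tau.
\end{aligned}
\end{equation}

\begin{proposition}\label{p:prime}
The ideal $P$ is prime and does not contain $z$.
\end{proposition}

\begin{proof}
\textsc{Step 1: reduction to a rectangle.} Increase $n$ by $m$. Run through the boxes of the rectangle outside $Y$ in lexicographic order, adding a box to $\sigma$ whenever its row and column contain no element of $\sigma$. The function $r$ does not change on $Y$. Each box $(a,b)\notin Y$ now has an element of $\sigma$ weakly to its left or above it. So $r(a,b)$ equals $r(a-1,b)+1$ or $r(a,b-1)+1$, and by Laplace expansion the new generators are redundant.

We may therefore assume that $Y$ is the whole rectangle and that every row $a$ contains an element $(a,w(a))$ of $\sigma$. Let $Z$ be the zero set of $P$. We will show that it is irreducible.

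\textsc{Step 2: a variety of subspaces.} For $0\le a\le m$ and $0\le b\le n$ put
\[
k(a,b)=a-r(a,b)=|\{a'\le a\mid w(a')>b\}|.
\]
Let $\mathcal B$ be the variety of families of subspaces $K_{a,b}\subset\C^m$ such that
\[
\dim K_{a,b}=k(a,b),\qquad K_{a,0}=\C^a,\qquad K_{a-1,b}\subset K_{a,b}\subset K_{a,b-1}.
\]
Choose these subspaces in lexicographic order. The choice of $K_{a,b}$ is forced unless $w(a)>b$ and $b=w(a')$ for some $a'<a$. At such a box, which we call \emph{free}, the choices form a projective line, and $K_{a-1,b-1}$ is one of them. Thus $\mathcal B$ is an iterated $\mathbb P^1$-bundle. Each free box defines a divisor $H_{a,b}=\{K_{a,b}=K_{a-1,b-1}\}$, and any $d$ of these divisors meet in codimension $d$.

Let $\mathcal E$ be the vector bundle over $\mathcal B$ whose fibre consists of the $m\times n$ matrices $\mu$ such that each column $\mu_b$, viewed as a functional on $\C^m$, vanishes on $K_{m,b}$. For $(i,j)\in\tau$ we have $K_{i,j}=K_{i-1,j}=K_{i-1,j-1}$, and this is a hyperplane in $K_{i,j-1}$. Both $\mu_j$ and the $i$th coordinate functional $\pi_i$ vanish on this hyperplane. So the condition
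\begin{equation}\label{e:eq}
\mu_j-c_{ij}z\,\pi_i=0\quad\text{on }K_{i,j-1}
\end{equation}
is locally a single equation. Let $\widetilde Z\subset\mathcal E\times\C$ be defined by these $|\tau|$ equations.

\textsc{Step 3: $Z$ is the image of $\widetilde Z$.} At a point of $\widetilde Z$, the left kernel $N_{a,b}\subset\C^a$ of $\mu[a,b;0]$ contains $K_{a,b}$. For $(i,j)\in\tau$, the left kernel $N'_{i,j}$ of $\mu[i,j;c_{ij}z]$ contains $K_{i,j-1}$. Hence $(\mu,z)\in Z$.

Conversely, let $(\mu,z)\in Z$, so that $\dim N_{a,b}\ge k(a,b)$ and $\dim N'_{i,j}\ge k(i,j-1)$. We construct $K_{a,b}\subset N_{a,b}$ for increasing $a$ and decreasing $b$, starting from $K_{0,b}=K_{a,n}=0$. The subspace $K_{a-1,b}+K_{a,b+1}$ lies in $N_{a,b}$ and has dimension at most
\[
k(a-1,b)+k(a,b+1)-k(a-1,b+1)\le k(a,b).
\]
So it can be enlarged to a subspace $K_{a,b}\subset N_{a,b}$ of dimension $k(a,b)$. If $(a,b)=(i,j-1)$ with $(i,j)\in\tau$, the sum equals $K_{i-1,j}$ and lies in $N'_{i,j}\subset N_{i,j-1}$. In this case we enlarge it inside $N'_{i,j}$. The result is a point of $\widetilde Z$ over $(\mu,z)$.

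\textsc{Step 4: $\widetilde Z$ is irreducible.} Every component of $\widetilde Z$ has codimension at most $|\tau|$ in $\mathcal E\times\C$. Over a fixed point of $\mathcal B\times\C$, the equations \eqref{e:eq} are affine-linear in distinct columns of $\mu$. Let $S\subset\tau$ be the set of those with zero linear part, that is, with $K_{i,j-1}\subset K_{m,j}$. The part of $\widetilde Z$ where $S=\varnothing$ is an affine bundle over an open subset of $\mathcal B\times\C$. It suffices to prove that the rest has codimension greater than $|\tau|$.

Let $(i,j)\in S$, and let $a>i$ be the least index with $K_{i,j-1}\subset K_{a,j}$. Then $K_{a-1,j-1}=K_{a-1,j}+K_{i,j-1}\subset K_{a,j}$. So $(a,j)$ is free and our point lies on $H_{a,j}$. This gives $|S|$ divisors, one in each column of $S$.

Now take $(i,j)\in S$ with the least $j$. If the fibre of $\widetilde Z$ is nonempty, then \eqref{e:eq} gives $z=0$ or $K_{i,j-1}\subset\C^{i-1}=K_{i-1,0}$. In the second case, let $b<j$ be the least index with $K_{i,j-1}\not\subset K_{i-1,b}$. Then $K_{i,b}=K_{i-1,b}+K_{i,j-1}\subset K_{i-1,b-1}$. So $(i,b)$ is free and our point lies on $H_{i,b}$, which is in a new column.

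In both cases the point lies in a subset of $\mathcal B\times\C$ of codimension at least $|S|+1$, and the fibre has codimension $|\tau|-|S|$. The total is at least $|\tau|+1$. Hence $\widetilde Z$ and $Z$ are irreducible.

\textsc{Step 5: the ideal.} The set $Z$ contains a point with $z=1$, namely a monomial matrix with support $\sigma$ and entries $c_{ij}$ on $\tau$. So the prime ideal $\sqrt P$ does not contain $z$. Let $f\in\sqrt P$ be homogeneous. By Theorem~\ref{t:red} the ideal $P+(z)$ is radical, so $f\in zf'+P$ for a homogeneous $f'$ of smaller degree. Then $f'\in\sqrt P$, and $f\in P$ by induction on the degree.
\end{proof}

\subsection{Generators}

\begin{theorem}\label{t:gen}
Suppose that $D(\lambda)=(F,\rho,c)$ has no short crossings. Then $I(\lambda)\subset\Sa(\n)$ and $J(\lambda)\subset\Ua(\n)$ are both generated by

\textup{i)} the minors of size $r_\lambda(i,j)+1$ of $X[i,j;0]$, for $(i,j)\in F$;

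\textup{ii)} the minors of size $r_\lambda(i,j)$ of $X[i,j;c(i,j)]$, for the proper rooks $(i,j)$ of $\rho$.
\end{theorem}

\begin{proof}
Fix $M$, and take those listed minors for which $i$, $j$ and all row and column indices belong to $M$. Let $I_M\subset\Sa(\n_M)$ and $J_M\subset\Ua(\n_M)$ be the ideals they generate. Let $P_M\subset\Sa(\n_M)[z]$ be generated by the same minors with $c(i,j)z$ in place of $c(i,j)$. The proof of Lemma~\ref{l:inv} shows that $P_M$ is Poisson.

Take $M'$, $Y$ and $\lambda'$ as in Step 1 of the proof of Proposition~\ref{p:trans}. Let $\sigma$ be the support of $\lambda'$, and let $\tau=\sigma\cap(M\times M)$, with the labels of $D(\lambda)$. The counting function $r$ of $\sigma$ agrees with $r_\lambda$ on $F_M$. By Proposition~\ref{p:prime}, the elements \eqref{e:gens} generate a prime ideal $P\supset P_M$ of $\Sa(\n_{M'})[z]$, and $z\notin P$.

The retraction onto $\Sa(\n_M)[z]$ which kills the other variables maps $P$ into $P_M$. Indeed, it kills every minor with an index outside $M$. A surviving minor of the second kind is a generator of $P_M$. A surviving minor of the first kind lies in the corner of a box $(a_0,b_0)\in F_M$ with $(a_0,b_0)\le(a,b)$, and its size exceeds $r(a,b)\ge r_\lambda(a_0,b_0)$.

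Thus $P_M=P\cap\Sa(\n_M)[z]$ is prime and does not contain $z$. The ideal $P_M+(z)$ is radical by Theorem~\ref{t:red}. By Lemma~\ref{l:quant}, $I_M$ is prime and $J_M=J(I_M)$.

It follows that $I=\bigcup_MI_M$ is a prime Poisson ideal. It vanishes at $\lambda$, so $I\subset I(\lambda)$. Let $f\notin I$. By (O4), there is a zero $\mu$ of $I$ such that $f(\mu)\ne0$ and every corner minor which is nonzero at $\lambda$ is nonzero at $\mu$. Then $r_\mu=r_\lambda$, and the generators (ii) show that $D(\mu)=D(\lambda)$. By Theorem~\ref{t:class}, $f\notin I(\mu)=I(\lambda)$. Hence $I=I(\lambda)$.

Finally, $J(\lambda)$ contains all $J_M$ by (O2). Conversely, the finitely generated ideal $I(\lambda)\cap\Sa(\n_M)$ lies in $I_{M''}$ for some $M''\supset M$. By (O1) and (O2), $J(\lambda)\cap\Ua(\n_M)\subset J(I_{M''})=J_{M''}$.
\end{proof}

\subsection{Inclusions and maximal ideals}

\begin{theorem}\label{t:incl}
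Suppose that $D(\lambda)$ has no short crossings, and let $\mu\in\n^*$ be arbitrary. Then $J(\lambda)\subset J(\mu)$ if and only if $r_\mu\le r_\lambda$ and each proper rook $(i,j)$ of $D(\lambda)$ satisfies one of the following conditions:

\textup{i)} it is a rook of $D(\mu)$ with the same label;

\textup{ii)} $r_\mu(i,j)<r_\lambda(i,j)$ and $r_\mu(i^-,j^-)<r_\lambda(i^-,j^-)$.
\end{theorem}

\begin{proof}
By (O1), the inclusion holds if and only if $I(\lambda)$ vanishes at $\mu$. The generators (i) of Theorem~\ref{t:gen} vanish if and only if $r_\mu\le r_\lambda$. Assume this, and fix a proper rook $(i,j)$ with label $c$. Put $r=r_\lambda(i,j)=r_\lambda(i^-,j^-)+1$ and $p=r_\mu(i^-,j^-)\le r-1$. We must show that $\rk\mu[i,j;c]<r$ is equivalent to the stated alternative.

If $r_\mu(i,j^-)$ or $r_\mu(i^-,j)$ exceeds $p$, then $(i,j)$ is not a rook of $D(\mu)$, and $\rk\mu[i,j;t]$ exceeds $p$ and does not depend on $t$. Both conditions then say that $r_\mu(i,j)<r$.

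Otherwise there is $s\in\C$ such that $\rk\mu[i,j;t]$ equals $p$ for $t=s$ and $p+1$ for $t\ne s$. Here $(i,j)$ is a rook of $D(\mu)$ exactly when $s\ne0$, and then $s$ is its label. If $s=c$, both conditions hold. If $s\ne c$, both say that $p<r-1$.
\end{proof}

\begin{corollary}\label{c:max}
Let $\n$ be dense. The maximal ideals of $\Ua(\n)$ are in bijection with the pairs $(\rho,c)$ of the following kind: $\rho$ is a set of boxes in $\Theta\times\Theta^*$, no two in the same row or column; the corner of each element of $\rho$ contains finitely many elements of $\rho$; and $c\colon\rho\to\C^\times$ is arbitrary.
\end{corollary}

\begin{proof}
Such a pair defines a placement $D(\lambda)$, with $F$ the set of boxes whose corners contain finitely many rooks. By Theorem~\ref{t:incl}, every primitive ideal is contained in the ideal defined in this way by its proper rooks. So all maximal ideals have this form.

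Conversely, suppose that $J(\lambda)\subset J(\mu)$ for such a $\lambda$. We show by induction on $r_\lambda(i,j)$ that each rook $(i,j)\in\rho$ belongs to $D(\mu)$ with the same label. The other rooks in its corner do so by the inductive assumption. Thus condition (ii) of Theorem~\ref{t:incl} fails, and (i) holds. It follows that $r_\mu\ge r_\lambda$, so $D(\mu)=D(\lambda)$ and $J(\mu)=J(\lambda)$.
\end{proof}

\subsection{Sharpness and examples}

Apart from the two ends of $\Theta$, density is necessary for the classification.

\begin{proposition}\label{p:sharp}
The map $J(\lambda)\mapsto D(\lambda)$ is bijective if and only if there are no $i<j<k<l$ in $\Theta$ with $j$ and $k$ consecutive.
\end{proposition}

\begin{proof}
If there are no such elements, then there are no short crossings, and Theorem~\ref{t:class} applies. Otherwise define $\lambda_t$, $t\in\C$, by $\lambda_t(e_{ik})=\lambda_t(e_{jl})=1$ and $\lambda_t(e_{ij})=t$, all other entries being zero. These forms lie in one $G$-orbit, so they have the same placement.

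Let $\mathfrak a$ be the ideal of $\n$ spanned by the $e_{ab}$ for which $[a,b]$ lies neither in $[i,k]$ nor in $[j,l]$. Put $f=e_{ij}e_{jl}+e_{ik}e_{kl}$. Then $\{e_{jk},f\}=0$. Since $j$ and $k$ are consecutive, $\{e_{ab},f\}\in\mathfrak a\Sa(\n)$ for all other $e_{ab}$. So $\mathfrak a$ and $f-t$ generate a Poisson ideal vanishing at $\lambda_t$. Thus $f-t\in I(\lambda_t)$, and the ideals $I(\lambda_t)$ are pairwise distinct.
\end{proof}

\begin{example}\label{e:casc}
Let $\Theta$ be arbitrary, and let $\nu(i)\le\infty$ be the number of elements $\le i$ in $\Omega$. Suppose that every corner of $\lambda$ has the maximal rank $\min(\nu(i),\nu(j))$. A rook $(a,U)$ with $j\in U$ then forces $\nu(a)$ to be finite and at most $\nu(j)$. A short crossing would give $\nu(a)<\nu(b^*)<\nu(a)$, so there is none.

The proper rooks are the boxes with $\nu(i)=\nu(j)=s<\infty$. They form the Kostant cascade, and the determinants $\Delta_s$ of their corners are central. By Theorem~\ref{t:gen}, $I(\lambda)$ and $J(\lambda)$ are generated by the elements $\Delta_s-c_s\Delta_{s-1}$, where $c_s$ are the labels and $\Delta_0=1$. So both ideals are centrally generated, and they are zero if the cascade is empty. If instead some corner has nonmaximal rank, then $I(\lambda)\ne0$ by Lemma~\ref{l:inv}. This recovers, in type $A$, the results of \cite[Subsections 4.2 and 4.3]{IP} on central generation and nontriviality.
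\end{example}

\begin{example}
Let $\Theta=\mathbb Q$, and let $\alpha<\beta$ be irrational. The single arc from $\alpha$ to $\beta$, with $F$ the set of all boxes, is a placement without labels. Its primitive ideal is generated by the $e_{ij}$ with $i<\alpha$ or $j>\beta$ and by all $2\times2$ minors of corners. This ideal strictly decreases as the interval $(\alpha,\beta)$ grows, so $\JSpec\Ua(\n)$ contains uncountable chains.
\end{example}

\begin{example}\label{e:group}
Let $\Theta=\mathbb Q$, and let $\lambda$ have algebraically independent entries. Fix $a<b$, and obtain $\mu$ from $\lambda$ by replacing with zero all entries having $a$ or $b$ as an index. All corners of both forms have infinite rank, so $J(\lambda)=J(\mu)=0$ by Theorem~\ref{t:gen}.

The skew form $\mu([\cdot,\cdot])$ has $e_{ab}$ in its kernel, whereas $\lambda([\cdot,\cdot])$ is nondegenerate. Indeed, let $y=\sum t_{ij}e_{ij}$ lie in the kernel of the latter. For every $i$ and all sufficiently small $m$ we have $0=\lambda([e_{mi},y])=\sum_jt_{ij}\lambda(e_{mj})$, which forces $y=0$. Hence no automorphism of $\n$ takes $\lambda$ to $\mu$, although the two forms define the same primitive ideal.
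\end{example}

\begin{thebibliography}{IPe}

\bibitem[An]{An} C.A.M. Andr\'e. Basic sums of coadjoint orbits of the unitriangular group. J. Algebra \textbf{176} (1995), 959--1000.

\bibitem[AN]{AN} C.A.M. Andr\'e, A.M. Neto. Super-characters of finite unipotent groups of types $B_n$, $C_n$ and $D_n$. J. Algebra \textbf{305} (2006), 394--429.

\bibitem[As]{As} S. Andrews. Supercharacters of unipotent groups defined by involutions. J. Algebra \textbf{425} (2015), 1--30.

\bibitem[DI]{DI} P. Diaconis, I.M. Isaacs. Supercharacters and superclasses for algebra groups. Trans. Amer. Math. Soc. \textbf{360} (2008), 2359--2392.

\bibitem[Di]{Di} J. Dixmier. Enveloping algebras. Grad. Stud. Math. \textbf{11}, AMS, 1996.

\bibitem[Fu]{Fu} W. Fulton. Flags, Schubert polynomials, degeneracy loci, and determinantal formulas. Duke Math. J. \textbf{65} (1992), 381--420.

\bibitem[Ig]{Ig} M. Ignatyev. Centrally generated primitive ideals of $U(\mathfrak n)$ in types $B$ and $D$. Transform. Groups \textbf{24} (2019), 1067--1093.

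\bibitem[IPe]{IPe} M. Ignatyev, I. Penkov. Infinite Kostant cascades and centrally generated primitive ideals of $U(\mathfrak n)$ in types $A_\infty$, $C_\infty$. J. Algebra \textbf{447} (2016), 109--134.

\bibitem[IP]{IP} M. Ignatyev, A. Petukhov. The orbit method for locally nilpotent infinite-dimensional Lie algebras. arXiv:2004.01068.

\bibitem[IP2]{IP2} M. Ignatev, A. Petukhov. Coadjoint orbits of low dimension for nilradicals of Borel subalgebras in classical types. arXiv:2507.20332.

\bibitem[IV]{IV} M. Ignatev, M. Venchakov. Orbits of maximal and submaximal dimension for Sylow $p$-subgroups of finite classical groups. arXiv:2608.27523.

\bibitem[Kn]{Kn} A. Knutson. Frobenius splitting, point-counting, and degeneration. arXiv:0911.4941.

\bibitem[KL]{KL} G.R. Krause, T.H. Lenagan. Growth of algebras and Gelfand--Kirillov dimension. Grad. Stud. Math. \textbf{22}, AMS, 2000.

\bibitem[Ma]{Ma} P. Magyar. Schubert polynomials and Bott--Samelson varieties. Comment. Math. Helv. \textbf{73} (1998), 603--636.

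\bibitem[Mc]{Mc} D.H. McLain. A characteristically-simple group. Proc. Cambridge Philos. Soc. \textbf{50} (1954), 641--642.

\bibitem[PP]{PP} I. Penkov, A. Petukhov. On ideals in the enveloping algebra of a locally simple Lie algebra. arXiv:1210.0466.

\bibitem[Ra]{Ra} A. Ramanathan. Schubert varieties are arithmetically Cohen--Macaulay. Invent. Math. \textbf{80} (1985), 283--294.

\end{thebibliography}
\end{document}
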